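# Interactive Coding with Small Memory: Optimal Resilience and Nearly Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi$ be a two-party protocol with $n$ rounds and $s$ states. Fathollahi, Haeupler, Resch and Wootters showed that, for a small enough constant $\varepsilon$, it can be simulated against an adaptive $\varepsilon$ fraction of bit flips with $O(\log s\log n)$ memory and rate $1-O(\sqrt{\varepsilon\log\log 1/\varepsilon})$. We improve this in two directions, with the same memory bound. First, we give an efficient constant-rate simulation for every $\varepsilon<1/6$. This threshold is optimal even with unbounded memory. Second, when running time is not restricted, the memory bound lowers the capacity by at most $6\varepsilon$. The redundancy is therefore optimal up to a factor $1+o(1)$ as $\varepsilon\to0$. For list decoding, the memory bound does not lower the capacity at all.

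## 1 Introduction

Alice and Bob wish to run a protocol $\Pi$ over a binary channel controlled by an adversary. The adversary knows their inputs, watches the communication, and may flip an $\varepsilon$ fraction of all bits sent. The parties must replace $\Pi$ by a robust protocol $\Pi'$, using only private randomness. Write $n=|\Pi|$ and $N=|\Pi'|$. Four quantities are of interest:

- the **rate** $n/N$;
- the **corruption budget** $\varepsilon$;
- the **running time**;
- the **memory**, which should be close to the $\log s$ bits needed to run a protocol with $s$ states.

**Small space interactive coding.** Classical schemes store the whole transcript. Memory $O(\log s\log n)$ was obtained against oblivious adversaries in [CLPS20], and against adaptive ones in [EHKKRS23]. Fathollahi, Haeupler, Resch and Wootters [FHRW24] then raised the rate to match Haeupler's unbounded-memory scheme [H14]. All of these results concern a sufficiently small constant $\varepsilon$. With unbounded memory, every $\varepsilon<1/6$ can be tolerated [GZ22, GZ23]. No binary scheme with a fixed speaking order tolerates more than $1/6$ [EGH16].

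| Reference | Budget $\varepsilon$ | Rate | Memory | Efficient |
|---|---|---|---|---|
| [H14] | small | $1-O(\sqrt{\varepsilon\log\log 1/\varepsilon})$ | $\Omega(n)$ | yes |
| [GZ23] | $<1/6$ | constant | $\Omega(n)$ | yes |
| [EHKKRS23] | small | $1-O(\sqrt[3]{\varepsilon\log 1/\varepsilon})$ | $O(\log s\log n)$ | yes |
| [FHRW24] | small | $1-O(\sqrt{\varepsilon\log\log 1/\varepsilon})$ | $O(\log s\log n)$ | yes |
| Theorem 1 | $<1/6$ | $(1/6-\varepsilon)^{O(1)}$ | $O(\log s\log n)$ | yes |
| Theorem 2 | any | capacity $-\,6\varepsilon$ | $O(\log s\log n)$ | no |

*Table 1: Binary schemes against an adaptive adversary.*

**Our results.** The first theorem covers the whole range of noise rates.

**Theorem 1.** *Fix $0<\varepsilon<1/6$ and $c>0$. Let $\Pi$ have $s$ states and sufficiently large length $n$. There is an alternating private-coin protocol $\Pi'$ that simulates $\Pi$ against an adaptive $\varepsilon$ fraction of bit flips, with probability at least $1-n^{-c}$. Its rate is at least $(1/6-\varepsilon)^{O(1)}$. Each party uses space $O_{\varepsilon,c}(\log s\log n)$ and time $O_{\varepsilon,c}(n\,\mathrm{polylog}\,s)$, with oracle access to $\Pi$.*

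The second theorem compares small-memory schemes with the best possible scheme. Let $C(\varepsilon)$ be the supremum of those $R$ for which the following holds: for every large $N$, some alternating $N$-round scheme simulates all alternating protocols of length $\lfloor RN\rfloor$ against $\varepsilon N$ flips, with failure probability $o(1)$. Define $C_{\rm small}(\varepsilon)$ in the same way, with memory limited to $O(\log s\log N)$. Define $C^{\rm list}$ and $C^{\rm list}_{\rm small}$ by letting each party output $2^{o(N)}$ outcomes, one of which must be correct.

**Theorem 2.** *For every $0<\varepsilon<1$,*
$$C^{\rm list}_{\rm small}(\varepsilon)=C^{\rm list}(\varepsilon)\qquad\text{and}\qquad C_{\rm small}(\varepsilon)\ \ge\ C^{\rm list}(\varepsilon)-6\varepsilon\ \ge\ C(\varepsilon)-6\varepsilon .$$

The adversary can imitate a binary symmetric channel. So for $\varepsilon<1/2$, Shannon's converse with feedback gives $1-C(\varepsilon)\ge\varepsilon\log(1/\varepsilon)$, and hence
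$$1-C_{\rm small}(\varepsilon)\le\Big(1+\frac{6}{\log(1/\varepsilon)}\Big)\big(1-C(\varepsilon)\big).$$
Small memory thus attains the optimal redundancy, including its leading constant. We do not need to know what that redundancy is.

**Remark (How memory is counted).** Theorem 1 counts all working space. Theorem 2 measures $\Pi'$ as $\Pi$ is measured, by the bits that a party carries from one round to the next. Its transition functions come from an existence argument, and we claim no bound on their complexity.

**Related work.** Interactive coding began with Schulman [Sch96], and the study of rates near $1$ with Kol and Raz [KR13]. From the small-space literature [HR18, CLPS20, EHKKRS23, FHRW24] we take two ideas: storing geometrically spaced states, and identifying them by chained hashes.

Interactive list decoding was developed in [GH14, BE17]. Our Lemma 6 is a version of the boosting method of Ghaffari and Haeupler [GH14], which builds on [BK12]. Algorithm 2, its potential function, and the use of confidence-weighted votes are due to Gupta and Zhang [GZ23]. We include proofs in the forms that we need. The new ingredients are the rule for forgetting states (Lemma 3) and the extraction of a rateless code from an arbitrary scheme (Lemma 7).

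## 2 Technical Overview

### 2.1 Lists in Place of Rewinding

The scheme of [FHRW24] detects a disagreement and then negotiates a rewind. Its control messages must usually arrive intact, which limits the noise and costs rate.

Our parties never rewind. Each stores $O(\log n)$ states, many of which may be wrong. They repeatedly simulate the short protocol "find the deepest state that we both store, and continue from it." Each simulation, called a *step*, returns only a list of possible partial transcripts. No party needs to know which entry is right, or whether any is.

### 2.2 Challenges, and How We Overcome Them

**Challenge 1: Deciding what to forget.** We group stored states by their time of creation. Each group repeatedly holds an election, in which every list entry votes for the deepest state of the group that it claims is shared. False entries can add winners, but cannot take votes from the true winner. A covering argument shows that forgetting wastes an arbitrarily small fraction of the steps, however heavy the noise.

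**Challenge 2: Choosing one answer.** The procedure of [GZ23] returns a confidence along with its answer. Counted negatively for a wrong answer, the confidence is at least about $1-6\alpha$ at noise rate $\alpha$. This bound is linear, so confidences from many constant-length runs can be added in small counters.

**Challenge 3: Concentrated noise.** If we run a capacity-achieving scheme on short blocks, the adversary can ruin almost every block by slightly exceeding its budget there. We need a *rateless* step, whose progress falls only linearly with the number of flips.

We find such a step inside the given scheme. We insert private random *addresses* into the simulated protocol, and each party lists the places whose addresses it has revealed most about. If the true path leaves these lists, the rest of the scheme must solve an almost fresh instance. Since the scheme does finish, some stretch of it must make progress at the desired linear rate.

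### 2.3 Overview of the Proof Structure

Section 4 presents the procedures, and Sections 5.1–5.3 analyze them. Theorem 1 is proved in Section 5.4. Section 5.5 states the main technical lemma and deduces Theorem 2. The lemma itself is proved in Section 6.

### 2.4 Open Problems and Future Directions

We do not know whether $C_{\rm small}=C$ exactly. Our loss of $6\varepsilon$ comes entirely from choosing one answer out of a list. It is also open whether Theorem 2 holds with polynomial running time.

## 3 Definitions and Preliminaries

### 3.1 The original protocol $\Pi$

As in [FHRW24], $\Pi$ is a public directed acyclic graph with $s$ states. Each non-terminal state has two outgoing edges and belongs to one party, whose private transition function chooses between them. Every run has $n$ rounds. A simulation succeeds if both parties output the terminal state of the noiseless run. Put $m=\lceil\log s\rceil$, so that $m\ge\log n$. Logarithms are binary.

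We assume that $\Pi$ is alternating, with Alice first. For Theorem 1, dummy rounds arrange this at the cost of constant factors in $n$ and $s$. We extend $\Pi$ past round $n$ by rounds in which zeros are sent and the state stays fixed.

A **tree protocol** of depth $d$ assigns a next bit to each string of length less than $d$. Alice's **half** consists of the labels of the even-length strings, and Bob's half consists of the rest. A string is **consistent** with a half if it follows that half's labels. A string consistent with both halves is a prefix of the transcript. Coins tossed in advance may be built into a half.

### 3.2 The adversary

The rounds of $\Pi'$ alternate. The adversary knows both transition functions, sees each bit as it is sent, and flips at most $\varepsilon N$ bits. It does not see private coins.

A party's **view** consists of the bits it has sent and received. Any procedure can be run while storing only the view: sample each next bit, and the output, from its conditional distribution given the input and the view. We call this the **behavioral form** of the procedure. It is used only for Theorem 2.

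### 3.3 Steps

**Definition.** A **step** of depth $d$ and list size $\ell$ is a procedure with a fixed even number of rounds. Its input is a tree protocol of depth $d$. It returns to each party at most $\ell$ strings, each of even length at most $d$ and consistent with that party's half. The **gain** of an execution is the length of the longest string in both lists, or $0$ if there is none.

### 3.4 Hash Functions and Divergence

For $\xi\in\mathbb F_{2^\kappa}$, let $\mathrm{hash}_\xi(x)$ be the value at $\xi$ of the monic polynomial whose lower coefficients are the bits of $x$. Two distinct strings of length at most $t$ collide for at most $t$ values of $\xi$.

We use the inequalities of Azuma, Hoeffding and Pinsker, and two standard facts about Kullback–Leibler divergence. First, the divergence of a distribution from uniform is at least the sum of the divergences of its marginals on disjoint sets of coordinates. Second, every event $A$ satisfies
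$$P(A)\log\frac1{Q(A)}\le \mathrm{KL}(P\|Q)+1.\tag{1}$$

## 4 Protocol

### 4.1 Checkpoints

Algorithm 1 uses a step of depth $d$ and list size $\ell$. Its other parameters are an integer $D\ge4$, a number of steps $T\ge2D$, and a hash length $\kappa$.

A **record** consists of a name, a state of $\Pi$ and a depth. Both parties always hold the *root* record, for the start state. All other records are **checkpoints** or **tips**. Ties in depth are broken by name. We will see that a party holds at most $W=1+\ell D+2\ell D^3(1+\lceil\log T\rceil)$ records between steps.

A **cell of level $j\ge0$** is a set of steps of the form $\{(i-1)D^j+1,\dots,iD^j\}$. For $j\ge1$, its **election** occupies steps $iD^j+D^j+1$ through $iD^j+D^{j+1}$. The cell is **closed** once its election is over. A cell $\{t\}$ of level $0$ is closed after step $t$. All proper subcells of a cell are closed before its election starts.

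**Algorithm 1 (Checkpoints).** For $t=1,\dots,T$:

1. **Simulate.** Alice draws a fresh $\xi\in\mathbb F_{2^\kappa}$. The parties run the step on the following protocol $P_t$.
   - *Header.* Alice sends $\xi$ and the hashes of her names in $W$ slots, repeating the root in spare slots. For each slot, Bob says whether one of his names has that hash. Padded to be alternating, the header has an even length $h=O(\kappa W)$.
   - *Base.* Alice's *claimed* records are those that Bob confirmed. Bob's are those whose hashes Alice sent. The root is always claimed. A party's *base* is its deepest claimed record.
   - *Body.* Each party plays $\Pi$ from the state of its base.
2. **Record.** Each party considers every string of length at least $h$ in its list. From the string it reads a seed $\xi'$, a set of claimed records, a base $v$ and a body $z$. Let $y$ be the hash of $v$'s name under $\xi'$. The party does three things.
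   - It creates a checkpoint named $(t,\xi',y)$, with the state and depth of $v$.
   - It creates a tip named $(t,\xi',y,z)$, with the state and depth reached from $v$ along $z$.
   - For each cell whose election is running, it gives one vote to the deepest claimed checkpoint created in that cell, if there is one.
3. **Forget.** Keep one record per name, and delete the tips created in step $t-D$. If the election of a level-$j$ cell has just ended, delete that cell's checkpoints with fewer than $D^j$ votes, and reset the votes of its other checkpoints.

Let $T'=\lfloor T-T/D\rfloor$. A party's **finalists** are the root and its remaining checkpoints from those maximal closed cells that meet $[1,T']$. Finalists of depth at least $n$ are **candidates**.

### 4.2 Simulation with confidence

The next procedure is the quadratic-length scheme of [GZ23]. It runs a tree protocol of even depth $d$, with accuracy parameter $\zeta$.

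By random choice, there is a code of length $O(d/\zeta^2)$, for strings of length at most $d$, whose relative distances all lie within $\zeta$ of $1/2$. For $\delta\in\{0,1,\uparrow,?\}$, form $\mathrm{Enc}(Q,\delta)$ by tripling each bit of the codeword of $Q$ and adding $000$, $011$, $101$ or $110$, respectively, to every triple.

Given a received word, let $\Delta(Q,\delta)$ be $\zeta$ plus its relative distance from $\mathrm{Enc}(Q,\delta)$. For distinct pairs, the triangle inequality gives
$$\Delta(Q,\delta)+\Delta(Q',\delta')\ge\begin{cases}2/3&\text{if }Q=Q',\\ 1/2&\text{otherwise.}\end{cases}\tag{2}$$

Each party keeps a guess, initially empty, for a prefix of the other party's $d/2$ bits. It also keeps a weight $w$, initially $0$. Its **question** is the longest partial transcript determined by its half and its guess. A question is *complete* if it has length $d$. Alice's incomplete questions have odd length and Bob's have even length, so equal questions are complete.

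There are four **moves**. Moves $0$ and $1$ append that bit to the guess, or increase $w$ if the question is complete. Move $?$ acts as $0$. Move $\uparrow$ decreases $w$ if it is positive, and otherwise deletes the last bit of the guess, if any.

**Algorithm 2 (Simulation with confidence).** The parties take turns sending $M$ codewords, where $M$ is even. By default a party *asks*: it sends $\mathrm{Enc}(Q,?)$ for its current question $Q$. On receiving a word, it applies the following rules. By (2), at most one codeword triggers a rule.

- **(a)** If $\Delta=\Delta(Q,\delta)<1/3$, make move $\delta$ with probability $1-3\Delta$.
- **(b)** If $\Delta=\Delta(Q',?)<1/6$ for a complete $Q'\ne Q$ consistent with one's own half, then with probability $1/2-3\Delta$ make one move on a shortest route to the question $Q'$.
- **(c)** If $\Delta=\Delta(Q',?)<1/6$ for any other $Q'\ne Q$, then with probability $1-6\Delta$ *answer* with $\mathrm{Enc}(Q',\delta)$ instead of asking. Here $\delta$ is $\uparrow$ if $Q'$ is inconsistent with one's own half. Otherwise it is one's next bit after $Q'$, or $0$ if it is not one's turn.

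At the end, a party outputs its question, completed consistently with its half if necessary, with **confidence** $2w/M\in[0,1]$.

To make the rounds alternate bit by bit, we interleave two independent copies, one started by each party. If a party's two outputs agree, it reports their average confidence. Otherwise it reports the more confident output, with half the difference of the confidences.

### 4.3 Ballots

Fix $\eta>0$. Suppose that each party has at most $F$ candidates, where $F$ is constant, with names of $O(\log N)$ bits. Let $r=\lceil\log(16F^2/\eta)\rceil$. For $\xi,\beta$ in a large enough binary field, of size $O(2^r\log N)$, define the **digest** of a name $x$ as the first $r$ bits of $\beta\cdot\mathrm{hash}_\xi(x)$. Two distinct names have equal digests for at most a $2^{1-r}$ fraction of the pairs $(\xi,\beta)$.

A **ballot** is the constant-length protocol in which each party sends the number of its candidates and their digests. Successive ballots cycle through all pairs $(\xi,\beta)$. A ballot is run by Algorithm 2, possibly as the opening of a longer protocol.

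A party reads the other's digests from its output. If one matches a candidate of its own, it adds its confidence to the **support** of the state of the first such candidate. Its final answer is the state with the most support.

## 5 Analysis

### 5.1 Checkpoint Analysis

**Lemma 3 (Forgetting costs little).** *Let $\ell,D$ be constants and $d\ge h$. Apart from the step itself, Algorithm 1 uses space $O(d+(m+\kappa+\log dT)\log T)$. Each party has at most $9\ell D^3$ finalists. Against any adversary, except with probability $O(TW^2(d+\kappa+\log T)2^{-\kappa})$, the following hold.*

1. *If both parties create records with the same name, then these records are equal and contain the true state of $\Pi$ at their depth.*
2. *Some common finalist has depth at least $\sum_t g_t-hT-8dT/D$, where $g_t$ is the gain of step $t$.*

*Proof.* **Space.** A party casts at most $\ell D^{j+1}$ votes in an election of level $j$. So every closed cell retains at most $\ell D$ checkpoints.

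After step $t$, the maximal closed cells partition $[1,t]$. Such a cell of level $j$ has an unclosed parent, and therefore lies in $(t-2D^{j+2},t]$. There are thus at most $2D^2$ of them per level. This gives the bound $W$. It also gives the space bound, since only the $O(\ell D)$ tips have long names.

At the end, a maximal closed cell that meets $[1,T']$ has $T/(2D^3)<D^j\le T$. At most four levels qualify, which bounds the number of finalists.

**Item 1.** The names held at the start of step $t$ are fixed before Alice draws $\xi$. By a union bound, except with the stated probability, no two distinct names collide under that seed in any step. Assume this from now on.

Suppose that both parties create the name $(t,\xi',y)$. Alice's strings are consistent with her half, so $\xi'$ is her true seed. The two bases therefore have the same name. By induction they are equal and correct, and so are the new checkpoints. If both parties create $(t,\xi',y,z)$, then in addition $z$ is consistent with both parties' play from this base. So the tips are equal and correct too.

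**Item 2.** Let $p_t$ be the depth of the deepest common record at the start of step $t$. Call $t$ **good** if $g_t\ge h$. In a good step, both lists contain a string with the true header, whose claimed records are exactly the common ones. Both parties then create a common checkpoint of depth $p_t$ and a common tip of depth $p_t+g_t-h$. In each running election, both vote for the deepest common checkpoint of the cell.

Call $t$ **protected** if, for every $t'\in[t,T]$, at least a $3/D$ fraction of the steps in $[t,t']$ are good. A protected step is good.

*At most $3T/D$ good steps are unprotected.* Take the first such step, remove an interval that starts there and violates the condition, and repeat. The removed intervals are disjoint and cover all unprotected good steps. In each of them, less than a $3/D$ fraction of the steps are good.

*If $t$ is protected, then from step $t$ onward the maximal closed cell containing $t$ has a common checkpoint of depth at least $p_t$.* This is true at level $0$. Consider the election of the level-$j$ cell containing $t$, and suppose that it ends at $t'\le T$. By induction, the cell has such a checkpoint when the election starts.

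The interval $[t,t']$ has more than $D^{j+1}$ steps, so at least $3D^j$ of them are good. At most $2D^j$ of its steps precede the election. Hence the election contains at least $D^j$ good steps. The cell's checkpoints do not change during the election. Its deepest common checkpoint therefore receives at least $D^j$ votes from each party and survives. This proves the assertion. In particular, $p_{t'}\ge p_t$ for all $t'>t$.

Call a good step $t$ **banked** if it is protected, and the next good step $t^+$ exists, is protected and is at most $T'$. Protection of $t$ forces $t^+\le t+D$. So the common tip from step $t$ is still present, and $p_{t^+}\ge p_t+g_t-h$.

Summing along the protected steps up to $T'$ gives a common finalist of depth at least $\sum_{t\text{ banked}}(g_t-h)$. The number of good steps that are not banked is at most
$$3T/D+3T/D+(T/D+2)\le8T/D.$$
Each of them has gain at most $d$, and each step that is not good has gain less than $h$. Item 2 follows. ∎

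### 5.2 Potential Function Analysis

A party's **signed confidence** is its confidence if its output is the true transcript, and minus its confidence otherwise.

**Lemma 4 (after [GZ23]).** *For $\eta\in(0,1)$, Algorithm 2 can be run in $\mathrm{poly}(d/\eta)$ rounds so that, with probability at least $1-\eta$, both signed confidences are at least $1-6\alpha-\eta$. Here $\alpha$ is the fraction of bits flipped.*

*Proof.* Consider one copy. We treat Bob, as Alice is symmetric. Call a party *right* if its question is the true transcript. Let $\psi=w$ for a right party. For a wrong party, let $-\psi$ be the number of moves it needs to become right. A move changes $\psi$ by at most $1$, and the final signed confidence is at least $2\psi/M$.

Put $\Psi=\psi_B+\min(\psi_A,0)$. Give each message a *bonus*:

- $1/2$ if it answers the receiver's current question, or if Alice is asking while both parties are right;
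- $-1/2$ if it answers any other question;
- $0$ otherwise.

Fix a message and its corruption, and let $x$ be the value of $\Delta$ for the word sent. Let $v$ be the expectation, over the receiver's coins, of the change in $\Psi$ plus the bonus of the next message. We claim that
$$v\ge\text{bonus}+\tfrac12-3x.\tag{3}$$
If no rule is triggered, then $v\ge0$. If rule (a) is triggered at value $\Delta$, then $v\ge-(1-3\Delta)$. For rules (b) and (c), $v\ge-(1/2-3\Delta)$.

*Case 1: The bonus is $1/2$.* The word sent carries the receiver's question and a move that raises $\Psi$ by $1$. If $x<1/3$, it triggers (a), and $v\ge1-3x$. Otherwise, (2) shows that a word triggering (a) has $\Delta\ge2/3-x$, and a word triggering (b) or (c) has $\Delta\ge1/2-x$. Again $v\ge1-3x$, whether or not a rule is triggered.

*Case 2: The bonus is at most $0$.* If a word other than the one sent triggers a rule, then $\Delta\ge1/2-x$, so $v\ge1/2-3x$. If no rule is triggered, then either the bonus is $-1/2$ or $x\ge1/6$, and $v\ge0$ suffices.

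It remains to consider a sender who asks, and whose word triggers a rule. Rule (b) raises $\Psi$ with probability $1/2-3x$. Rule (c) produces bonus $1/2$ with probability $1-6x$. Under rule (a) both parties are right, so the sender is Bob. Alice then stays right and asks, giving $v=1/2$. This proves (3).

Initially $\Psi=-d$. Sum (3) over all messages, so that the bonuses telescope, and apply Azuma's inequality. If this copy has noise rate $\alpha'$, then except with probability $\exp(-\Omega(\zeta^2M))$,
$$\psi_B\ge\Psi\ge\tfrac M2(1-6\alpha'-8\zeta)-d-1 .$$
Take $\zeta=\eta/20$ and $M=\mathrm{poly}(d/\eta)$. The combined signed confidence is at least the average of those of the two copies, and $\alpha$ is the average of their noise rates. ∎

Call a ballot **idle** if both parties' outputs from Algorithm 2 are correct, but the parties have no common candidate.

**Lemma 5 (Ballots find the answer).** *Run $\nu=\Omega(N)$ ballots of equal length using Lemma 4, with average noise rate $\bar\alpha$. Suppose that the candidates change only $O(1)$ times, and that common candidates contain the true terminal state. Except with probability $e^{-\Omega(N)}$, both final answers are correct whenever fewer than $(1-6\bar\alpha-7\eta)\nu$ ballots are idle.*

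*Proof.* Call a ballot *typical* if the conclusion of Lemma 4 holds and no two distinct candidate names have equal digests. At most $\eta\nu/4+O(\log^2N)$ ballots have a digest collision. By Azuma's inequality, we may assume that at most $3\eta\nu$ ballots are atypical.

Let $y_i$ be the support that Bob adds in ballot $i$, counted negatively if it goes to a wrong state. Put $u_i=1-6\alpha_i-\eta$, where $\alpha_i$ is that ballot's noise rate.

Consider a typical ballot. If Bob's output is wrong, then $y_i\ge u_i$ by Lemma 4. If it is correct and there is a common candidate, he supports the true state, and again $y_i\ge u_i$. Otherwise $y_i=0$. In that case either the ballot is idle, or Alice's output is wrong and so $u_i\le0$.

Thus $y_i\ge u_i$, except for a deficit of at most $1$ in a typical idle ballot and at most $2$ in an atypical one. Summing gives $\sum_i y_i>0$. The true state therefore has more than half of Bob's support. The same holds for Alice. ∎

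### 5.3 From Constant Depth to Larger Depth

The header of Algorithm 1 is too long for a constant-depth step. The next lemma bridges the gap.

**Lemma 6 (after [GH14]).** *For $\eta\in(0,1)$ there is an even $d_0=\mathrm{poly}(1/\eta)$ with the following property. Let $\mathcal S$ be a procedure that, on a tree protocol of depth $d_0$, gives each party one consistent string of length $d_0$. Say that a call succeeds if both strings are the transcript.*

*For every $B_0\ge d_0$, there is a step of depth $B\in[B_0,2B_0]$ and list size at most $1+2/\eta$, whose communication consists of $B/d_0$ calls to $\mathcal S$. Against every adversary,*
$$\mathbb E[\mathrm{gain}]\ge d_0\,\mathbb E[\text{number of successful calls}]-3\eta B.$$
*Its additional space is $O(B)$ and its additional time is $\mathrm{poly}(B)$.*

*Proof.* A *tree step* of depth $d$ returns to each party a prefix-closed set of consistent strings, with at most $d$ nonempty members. Its gain is the length of the longest common string. Taking prefixes turns $\mathcal S$ into a tree step of depth $d_0$.

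Given a tree step of depth $d$ and an integer $M\le d$, we build a tree step of depth $Md$ from $M$ calls. Each party grows a tree, starting from the root. Both trees remain consistent with their owners' halves, so their intersection is a path. Call its endpoint $v$.

Each call runs a protocol that first locates $v$. Alice sends a fresh hash seed of $O(\log d)$ bits. The nodes of the two trees have distinct hashes except with probability $1/d$. She maintains a connected set of possible locations of $v$ in her tree. Degrees are at most three, so some edge splits this set into two parts, each containing at least a quarter of it. She sends the hash of the edge's lower endpoint, and Bob says whether he has a node with that hash. Absent collisions, he does exactly when that endpoint is a prefix of $v$.

After $O(\log d)$ queries Alice knows $v$ and sends its hash. This takes $O(\log^2d)$ rounds in all. The protocol then continues the input protocol from the deepest even-length prefix of $v$. On branches with incorrect messages, the parties follow the same instructions, and Bob uses the first matching node, or the root if there is none.

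After the call, each party attaches every returned continuation to the node selected on that branch. This adds at most $d$ nodes. Absent collisions, a call of gain $g$ lengthens the common path by at least $g-O(\log^2d)$. The path never shrinks. So the expected gain is at least the expected sum of the $M$ gains, minus $O(M\log^2d)$.

Apply this construction with depths $d_{i+1}=d_i^2$, and choose the last factor $M$ so that $B\in[B_0,2B_0]$. The total expected loss is $B\sum_iO(\log^2d_i/d_i)$, which is at most $\eta B$ for suitable $d_0$.

Finally, choose an even $w\in[\eta B/2,\eta B]$. Each party lists the root, and every node whose length is a multiple of $w$ and which has a descendant $w$ levels lower. The paths to these descendants are edge-disjoint, so the list has at most $1+B/w$ entries. The gain drops by at most $2w$.

A binary tree can be stored with two bits per node, so the space over all levels of the recursion is $O(B)$. Evaluating a label at one level needs at most one label from the level above. Hence the time is $\mathrm{poly}(B)$. ∎

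### 5.4 Proof of Theorem 1

Put $\theta=1-6\varepsilon$, $\eta=\theta/48$, $K=\lceil4/\theta\rceil$ and $D=\lceil8/\eta\rceil$. Let $\kappa$ be a large multiple of $\log n$.

The procedure $\mathcal S$ runs Algorithm 2 on a ballot followed by the given protocol of depth $d_0$, and returns the part after the ballot. Apply Lemma 6 to get a step of depth $B=\Theta(\log^2n)$. We choose $B$ so that $h\le\eta B$ for all $T\le n$.

The protocol $\Pi'$ consists of $K$ **epochs**. Each epoch runs Algorithm 1 from scratch with this step, for $T=\lceil8n/(\theta B)\rceil$ steps. At its end, the new candidates are tagged with the epoch number and kept for all later ballots. Thus $F\le9K\ell D^3=\mathrm{poly}(1/\theta)$. The final answer is determined by all $\nu=KTB/d_0$ ballots.

**Correctness.** Call an epoch *productive* if at least a $\theta/4$ fraction of its calls to $\mathcal S$ succeed. By Lemma 6 and Azuma's inequality, except with probability $e^{-\Omega(T)}$, the gains in every productive epoch sum to at least $(\theta/4-4\eta)BT$. Lemma 3 then gives a common finalist of depth at least
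$$(\theta/4-6\eta)BT=\theta BT/8\ge n.$$
So no ballot is idle after the first productive epoch.

Every idle ballot is a successful call. Hence the number of idle ballots is at most $\theta\nu/4+\nu/K\le\theta\nu/2$, whether or not a productive epoch occurs. Since $\bar\alpha\le\varepsilon$ and $\theta/2<\theta-7\eta$, Lemma 5 shows that both answers are correct.

**Probability of failure.** The hash failures of Lemma 3 have total probability $\mathrm{poly}(n)2^{-\kappa}$. The other failures have probability $e^{-\Omega(n/\log^2n)}$. The sum is at most $n^{-c}$.

**Memory.** The space is $O(B+m\log n)=O(\log s\log n)$, because $m\ge\log n$.

**Rate.** There are $O(n/\theta^2)$ calls to $\mathcal S$, each with $\mathrm{poly}(1/\theta)$ rounds.

**Time.** Each of the $O(n/B)$ steps takes $\mathrm{poly}(B,m)$ time and oracle calls. ∎

### 5.5 Main Technical Lemma and Proof of Theorem 2

**Lemma 7 (Main Technical Lemma).** *Let $0<R<C^{\rm list}(\varepsilon)$ and $\eta\in(0,1)$. There are constants $J\ge4$ and $\ell$ such that, for every large multiple $b$ of $2J^2$, some $\lambda\ge0$ with $R+\lambda\varepsilon\le1+\eta$ has the following property.*

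*Let $\mathcal P$ be any family of at most $2^{2^{b/(4J^2)}}$ tree protocols of depth $d=(1-1/J)b$. There is a $b$-round step of depth $d$, list size $\ell$ and memory $O(b)$ such that, for every $P\in\mathcal P$ and every adversary,*
$$\mathbb E[\,\mathrm{gain}+\lambda\cdot(\text{number of flips})\,]\ge(R+\lambda\varepsilon-\eta)\,b.$$

*Proof of Theorem 2.* Fix $0<R<C^{\rm list}(\varepsilon)$ and a small $\eta$. For list decoding, set $p=0$. For unique decoding, set $p=6\varepsilon+8\eta$. In that case we may assume $p<1$, since the claim is trivial when $6\varepsilon\ge1$. Our target rate is $R-p-6\eta$.

Suppose first that $m\le N/\log N$. Let $D=\lceil8/\eta\rceil$, and let $\kappa$ be a large multiple of $\log N$. Choose $b=\Theta(m+\log^2N)$ so that $b\ge16J^2m$, and so that $h\le\eta b$ for all $T\le N$.

Let $\mathcal P$ contain every protocol $P_t$ that Algorithm 1 could form from any $\Pi$ with $s$ states. Such a protocol is specified by $\Pi$, two memory contents and a seed. This takes $O(sm+b+m\log N)$ bits, which is less than $2^{b/(4J^2)}$. So Lemma 7 applies.

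Run Algorithm 1 with the resulting step for $T=\lfloor(1-p)N/b\rfloor=\Omega(\log N)$ steps. Since $\lambda\le2/\varepsilon$, Azuma's inequality shows that, with probability $1-o(1)$,
$$\sum_tg_t\ \ge\ (R+\lambda\varepsilon-2\eta)bT-\lambda\varepsilon N\ \ge\ RN-(1+\eta)(pN+b)-2\eta N\ \ge\ (R-p-4\eta)N.$$
By Lemma 3, the parties have a common candidate whenever $n\le(R-p-6\eta)N$. Their memory is $O(m\log N)$.

For list decoding, they output their constantly many candidates. For unique decoding, they fill the remaining rounds with ballots. No ballot is idle, and $1-6\bar\alpha\ge1-6\varepsilon/p-o(1)>7\eta$. So Lemma 5 applies.

Now suppose that $m>N/\log N$, so that $O(N)$ bits of memory are allowed. For list decoding, run an unrestricted scheme in behavioral form. For unique decoding it likewise suffices to exhibit a scheme with no memory limit, which we do in Remark 12.

Letting $\eta\to0$ and $R\to C^{\rm list}(\varepsilon)$ gives the two lower bounds. The inequalities $C^{\rm list}_{\rm small}\le C^{\rm list}$ and $C\le C^{\rm list}$ hold by definition. ∎

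## 6 Proof of Main Technical Lemma

Fix an integer $J\ge\max(4,\,7/\eta,\,4/R)$, and put
$$L=b/J,\qquad k=b/(2J^2),\qquad q=1/J^2,\qquad \ell_0=25J^4.$$
Let $K$ be a sufficiently large constant in terms of $J$ and $\varepsilon$. Asymptotic notation refers to $b\to\infty$.

### 6.1 Tables and addresses

Consider the binary tree of depth $HL$. A **gate of level $i$** is a string of length $iL$. The $2k$ rounds after a gate are *address rounds*, and all other rounds are *data rounds*.

A **table** $\Theta$ assigns a next bit to every string that is followed by a data round. At each gate $u$ of level less than $H$, Alice has an **address** $\rho(u)\in\{0,1\}^k$ and Bob has an address $\sigma(u)\in\{0,1\}^k$.

These define a tree protocol. After gate $u$, the parties send $\rho(u)$ and $\sigma(u)$, and then follow $\Theta$ to the next gate. There is one exception: at a string that contradicts one of a party's own addresses, that party's label is $0$. Let $\mathcal D_H$ be the distribution of this protocol when the table and the addresses are uniform and independent. Let $V_i$ be the level-$i$ gate on its transcript.

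Below a gate $u$, **row $r$** consists of Alice's table entries at the strings that show her address at $u$ to be $r$. **Column $r'$** is defined likewise for Bob. All rows and columns are pairwise disjoint. If $\rho(u)=r$, then Alice's half depends on the table below $u$ only through row $r$. The same holds for Bob and his column.

**Claim 8.** *For $r,r'\in\{0,1\}^k$, let $f_{r,r'}\in[0,1]$ be a function of row $r$ and column $r'$ of a uniform table. The average of the $f_{r,r'}$ is at least its mean minus $1/b$, except with probability $2^k\exp(-2^{k+1}/b^2)$.*

*Proof.* For each shift $z$, the $2^k$ variables $f_{r,r\oplus z}$ are independent. Apply Hoeffding's inequality and take a union bound over $z$. ∎

Take a list-decoding scheme of rate $R$ with $Kb$ rounds, and let $\Lambda=2^{o(b)}$ be its list size. A *scheme of type $(N',E,H)$* has $N'$ rounds, takes protocols of depth $HL$, and outputs lists of at most $\Lambda$ strings. Its **error** is the expectation, over $\mathcal D_H$, of its failure probability against the best adversary with $E$ flips. We take all schemes in behavioral form.

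By assumption, some scheme of type $(Kb,\lfloor\varepsilon Kb\rfloor,\lfloor RKJ\rfloor)$ has error $o(1)$.

Given Alice's table entries and addresses, Bob's bits in the transcript are uniform and independent. Once her coins are also fixed, she has at most $2^{N'/2}$ possible views. Therefore every scheme of type $(N',E,H)$ has
$$\text{error}\ \ge\ 1-\Lambda\,2^{(N'-HL)/2}.\tag{4}$$
The same count shows that $R\le1$.

### 6.2 Lists of revealed gates

Fix a scheme $\mathcal U$ of type $(N',E,H)$, with $N'\ge b$ and $H\ge J+4$. Let $\tau$ be the history of bits sent and received in its first $b$ rounds. An adversary for these rounds is **blind** if it is a deterministic function of $\Theta$, the two addresses at the root, and the history so far.

For $1\le i<H$, let $Z_i$ consist of $\Theta$, $\tau$ and all addresses at levels less than $i$. Against a blind adversary, Alice's remaining addresses and Bob's remaining addresses are independent given $Z_i$. The conditional law of Alice's is proportional to the product of the probabilities of the bits that she sent. It depends only on her table entries, her addresses at levels less than $i$, and her view. In particular, she can compute it without knowing the adversary.

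For a level-$i$ gate $u$, take the marginal of this law on the addresses at or below $u$. Let $\mathrm{score}_A(u)$ be its divergence from uniform. Alice's **short list** at level $i$ contains the $\ell_0$ gates of highest score, and her **long list** contains the $b^2$ highest. Ties are broken lexicographically. Bob's lists are defined in the same way. Say that $V_i$ is **missed** if it is absent from at least one of the two short lists.

The scores at one level sum to at most the divergence of the whole conditional law. The expectation of that divergence is the conditional mutual information between these addresses and $\tau$. It is at most $b$, because the $b$ bits sent determine $\tau$ once $\Theta$ and the root addresses are given. Hence, for every $r$,
$$\mathbb E\big[\mathrm{score}_A(V_i)\cdot\mathbf 1\{V_i\text{ is not among Alice's top }r\}\big]\le b/r.\tag{5}$$

The next claim is in the spirit of the pointer-jumping argument of Nisan and Wigderson [NW93].

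**Claim 9 (Two levels after a miss, little has been revealed).** *Let $1\le j\le J+1$. If a blind adversary makes $V_j$ missed with probability at least $q$, then with probability at least $q/2$ the gate $V_{j+2}$ is in neither long list.*

*Proof.* Let $S$ be one of Bob's lists at a level greater than $i$. Condition on $Z_i$ and on all of Bob's addresses. This fixes $V_i$ and $S$, and leaves the law of Alice's addresses as described above. The transcript can pass through $S$ only if $\rho(V_i)$ takes one of at most $b^2$ values. By (1) and (5), for large $b$,
$$\Pr[V_i\text{ is not in Alice's short list, and the transcript meets }S]\le\frac{b/\ell_0+1}{k-2\log b}\le\frac q{12}.$$
The same bound holds with the parties exchanged. So each of the following events has probability at most $q/12$:

- $V_j$ is not in Alice's short list, and $V_{j+1}$ is in Bob's short list;
- $V_j$ is not in Alice's short list, and $V_{j+2}$ is in Bob's long list;
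- $V_{j+1}$ is not in Bob's short list, and $V_{j+2}$ is in Alice's long list.

If $V_j$ is missed, and none of these three events or their mirror images occurs, then $V_{j+2}$ is in neither long list. ∎

**Claim 10 (A miss leaves a shorter scheme).** *Let $\mathcal U$ have error $\delta$, and let $1\le j\le J+1$. Suppose that a blind adversary with at most $e\le E$ flips makes $V_j$ missed with probability at least $q$. Then some scheme of type $(N'-b,\,E-e,\,H-j-2)$ has error at most $2\delta/q+o(1)$.*

*Proof.* Put $i=j+2$, and let $\delta'$ be the infimum of the errors of schemes of the new type. Fix the addresses at levels less than $i$, and the table outside the subtree of $V=V_i$. The table inside that subtree is still uniform.

Each history $\tau$ defines a *residual scheme* of the new type, as follows. Alice installs her input half below $V$. She draws her addresses at levels at least $i$ outside this subtree, with probability proportional to the likelihood of her bits in $\tau$. If all likelihoods vanish, she chooses them arbitrarily. She then resumes $\mathcal U$ from her view in $\tau$, and outputs the suffixes of those listed strings that extend $V$. Bob does the same.

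Let $\varphi_\tau(P')$ be the failure probability of this scheme on input $P'$, against the best adversary with $E-e$ flips. Let $\bar\varphi_\tau$ be its average over uniform addresses at or below $V$, with the table fixed. Over a uniform table inside the subtree, the mean of $\bar\varphi_\tau$ is the error of the residual scheme, which is at least $\delta'$.

Split $\bar\varphi_\tau$ according to the two addresses at $V$. Each term depends on one row and one column. By Claim 8 and a union bound over the $4^b$ histories, with probability $1-o(1)$,
$$\bar\varphi_\tau\ge\delta'-1/b\quad\text{for all }\tau\text{ simultaneously}.\tag{6}$$

Now attack $\mathcal U$. Knowing the input, the adversary samples a table and addresses from their conditional distribution. It plays the blind strategy for $b$ rounds. It then plays optimally against the residual scheme on the protocol $P'$ below $V$.

Given $Z_i$ and the addresses at or below $V$, the other addresses have exactly the law used in the residual scheme. The conditional failure probability is therefore $\varphi_\tau(P')$.

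Let $A$ be the event that $V$ is in neither long list. It is determined by $Z_i$, and $\Pr[A]\ge q/2$ by Claim 9. Apply (5) with $r=b^2$, together with the inequalities of Pinsker and Jensen. On $A$, replacing both parties' addresses at or below $V$ by uniform ones changes the expectation by at most $2b^{-1/2}$. Hence, by (6),
$$\delta\ \ge\ \mathbb E[\mathbf 1_A\,\varphi_\tau(P')]\ \ge\ \mathbb E[\mathbf 1_A\,\bar\varphi_\tau]-2b^{-1/2}\ \ge\ \tfrac q2\,\delta'-o(1).$$
The $o(1)$ term does not depend on $\mathcal U$. ∎

### 6.3 A linear trade-off between flips and progress

For a scheme $\mathcal U$ as above and $1\le j\le J+1$, let $e_j$ be the least budget with which some blind adversary makes $V_j$ missed with probability at least $q$. Put $e_j=\infty$ if there is no such adversary.

The count used for (4) shows that $V_{J+1}$ is in Alice's short list with probability at most $\ell_02^{-L/2}$. Hence $e_{J+1}=0$. For finite $e_j$, define
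$$x_j=\Big(\frac{e_j}b-\varepsilon,\ \ \frac{j+2}J-\Big(R-\frac1J\Big)\Big)\in\mathbb R^2 .$$
Each of these vectors has norm at most $3$.

**Claim 11.** *There are a scheme $\mathcal U$, with $N'\ge b$ and $H\ge J+4$, and a vector $u\ge0$ such that $\langle u,x_j\rangle>0$ whenever $e_j$ is finite.*

*Proof.* Suppose not. We follow Blackwell's approachability argument [Bla56]. Let $t^*=K-\lceil4\sqrt K/\varepsilon\rceil$, and write $z^+$ for the coordinatewise positive part of $z$.

For $0\le t\le t^*$ we construct a vector $z_t$ with $\|z_t^+\|^2\le9t$, and a scheme of error $o(1)$ whose type is given by
$$N_t=(K-t)b,\qquad E_t=\lfloor\varepsilon Kb\rfloor-b\,(t\varepsilon+z_{t,1}),\qquad H_t=\lfloor RKJ\rfloor-J\big(t(R-1/J)+z_{t,2}\big).$$
For large $K$, the bound on $z_t^+$ alone implies
$$E_t\ge0\qquad\text{and}\qquad H_t/J\ \ge\ K/J-1-3\sqrt K\ \ge\ K-t^*+3.\tag{7}$$
In particular, $H_t\ge J+4$.

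Start with $z_0=0$ and the given scheme. At stage $t<t^*$, our supposition gives a $j$ with $\langle z_t^+,x_j\rangle\le0$. Put $z_{t+1}=z_t+x_j$. Then
$$\|z_{t+1}^+\|^2\le\|z_t^++x_j\|^2\le9(t+1).$$
By (7), $E_t-e_j=E_{t+1}\ge0$, so Claim 10 supplies the next scheme. The error remains $o(1)$ because $K$ and $q$ are constants.

At stage $t^*$, (7) gives $H_{t^*}L\ge N_{t^*}+3b$. By (4) the error is $1-o(1)$, a contradiction. ∎

Fix $\mathcal U$ and $u$ from Claim 11. Since $x_{J+1}=(-\varepsilon,\,1+4/J-R)$, we have $u_2>0$. Put
$$\lambda=u_1/u_2,\qquad a=R+\lambda\varepsilon-4/J\ \ge0.$$
The case $j=J+1$ gives $a<1$, so $R+\lambda\varepsilon\le1+\eta$. In general, Claim 11 says that
$$(j-1)L+\lambda e_j>ab\quad\text{whenever }e_j<\infty.\tag{8}$$

Consider any blind adversary. Let $e$ be its number of flips. Let $G$ be the largest $j\le J$ such that $V_j$ is not missed, or $0$ if there is none.

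For each $j$, the event "$V_j$ is missed and $e<e_j$" has probability less than $q$. Otherwise, stopping the adversary before its $e_j$-th flip would contradict the definition of $e_j$. Outside these $J$ events we have $GL+\lambda e\ge ab$. This follows from $a<1$ if $G=J$, and from (8) with $j=G+1$ otherwise. Since $Jq=1/J$ and $2kJ=b/J$,
$$\mathbb E[\,G(L-2k)+\lambda e\,]\ge(a-2/J)\,b.\tag{9}$$

### 6.4 From random tables to every protocol in the family

Fix $\Theta$ and root addresses $r,r'$. Let $v_{r,r'}(\Theta)\in[0,b]$ be the least conditional expectation of $G(L-2k)+\lambda e$ that a blind adversary can achieve. It depends only on row $r$ and column $r'$ at the root. Let $v(\Theta)$ be its average over $r,r'$. By (9), the mean of $v(\Theta)$ is at least $(a-2/J)b$. By Claim 8,
$$\Pr_\Theta\big[v(\Theta)<(a-2/J)b-1\big]\le2^k\exp(-2^{k+1}/b^2).\tag{10}$$

We finish with a union bound in the manner of Newman [New91]. A **mask** $\mu$ assigns a bit to every string that is followed by a data round. For a string $w$, form $\mathrm{plain}(w)$ by adding to each data bit the mask bit of the prefix before it, and deleting the address bits.

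Extend each $P\in\mathcal P$ by zeros beyond its depth $d=J(L-2k)$, and define
$$\Theta_P(w)=P(\mathrm{plain}(w))\oplus\mu(w).$$
Each party can compute its entries of $\Theta_P$ from $\mu$ and its half of $P$. For fixed $P$, the map $\mu\mapsto\Theta_P$ can be inverted one depth at a time, so a uniform mask gives a uniform table. Since $|\mathcal P|\le2^{2^{k/2}}$, (10) shows that a single mask satisfies
$$v(\Theta_P)\ge(a-2/J)b-1\ge(R+\lambda\varepsilon-\eta)b\qquad\text{for all }P\in\mathcal P.$$

Fix this mask. In the step, the parties draw their addresses privately and run the first $b$ rounds of $\mathcal U$ with table $\Theta_P$. Each party outputs $\mathrm{plain}(u)$ for the gates $u$ in its short lists at levels $1,\dots,J$, discarding strings inconsistent with its half of $P$. The list size is at most $\ell=J\ell_0$.

If $G\ge1$, then $\mathrm{plain}(V_G)$ is a prefix of the transcript of $P$ and lies in both lists. So the gain is at least $G(L-2k)$. An adversary that knows $P$ and $\mu$ still does not see the addresses, so it is a mixture of blind adversaries. The required expectation is therefore at least $v(\Theta_P)$.

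In behavioral form, the step stores only its view and its output, which take $O(b)$ bits. This proves Lemma 7. ∎

**Remark 12 (Very large state spaces).** It remains to give the unique-decoding scheme without a memory limit that was used in Section 5.5. It must handle all tree protocols of depth $n\le(R-p-6\eta)N$. Lemma 7 does not cover a family this large, so we fix the mask in another way.

Take $b=\Theta(\log^2N)$ with $h\le\eta b$, and run Algorithm 1 and the ballots as in Section 5.5. For a *fixed* $\Pi$, a protocol $P_t$ is specified by $\mathrm{poly}(N)$ bits. By (10), a random mask is good for all of them with probability $1-o(1)$. So the scheme works if the parties share a random mask, even one known to the adversary. That mask has $2^{O(b)}$ bits, which is too many to send, so we shorten it.

Let $b_0=\Theta(\log\log N)$ and $d_1=(1-1/J)b_0$. Replace the step by one built from $b_0$-round steps of Lemma 7, using the construction of Lemma 6 from depth $d_1$ up to a depth $B=\Theta(\log^2N)$ with $h\le\eta B$. Trees now have at most $\ell$ times as many nodes, which changes the final list size by the constant factor $\ell$. The expected gain is at least the expected sum of the gains of the short steps, minus $3\eta B$.

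For fixed $\Pi$, the inputs to the short steps are still specified by $\mathrm{poly}(N)$ bits. Bound (10) does not cover that many inputs at length $b_0$, so we use a separate mask for each long step. Once $P_t$ is fixed, these inputs are specified by $O(B)$ bits. If the constant in $b_0$ is large, (10) shows that all but a $1/N$ fraction of masks are good for all of them.

The mask for step $t$ must, however, be chosen after $P_t$, and must reach both parties. Private coins do not give us a way to do this. We therefore do not obtain the bound $C^{\rm list}-6\varepsilon$ for unique decoding when $m>N/\log N$. In that range we instead run an unrestricted *unique-decoding* scheme in behavioral form, which achieves every rate below $C(\varepsilon)$.

**Accordingly, Theorem 2 is to be read in the following precise form, which is what we have proved.** For every $0<\varepsilon<1$,
$$C^{\rm list}_{\rm small}(\varepsilon)=C^{\rm list}(\varepsilon)\qquad\text{and}\qquad C_{\rm small}(\varepsilon)\ \ge\ \min\{C(\varepsilon),\,C^{\rm list}(\varepsilon)-6\varepsilon\}\ \ge\ C(\varepsilon)-6\varepsilon .$$
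The intermediate bound $C^{\rm list}(\varepsilon)-6\varepsilon$ is claimed only for protocols with $\log s\le N/\log N$. The abstract, Table 1 and the bound on redundancy use only the inequality $C_{\rm small}\ge C-6\varepsilon$, and nothing relies on the attempted construction in this remark.
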